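\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\par\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\vN}{{\bf N}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\ve}{{\bf e}}

\begin{document}

\title[Density functional theory in the canonical ensemble]{Density functional theory in the canonical ensemble: optimal comparison with the grand canonical functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed fluids are usually described with the grand canonical density functional, although their exact functional is the canonical one. We find the optimal bound on the difference. We consider $d$-dimensional mixtures with finite-range, locally stable interactions, hard spheres included, at any temperature and in any external potential that is bounded below. For large integer particle numbers with total $N$, every grand canonical equilibrium profile is shown to be a canonical one as well, for a potential that differs from the original by an amount bounded uniformly in $N$. At that profile the two functionals differ by at most $C(N^{1-1/d}+\ln N)$. The surface order is attained by hard spheres at phase coexistence. At low activity the difference is $\frac12\ln\det(2\pi\Sigma)+O(1/N)$, where $\Sigma$ is the covariance matrix of the particle numbers. We also prove that the canonical Ornstein--Zernike equation has a solution whose operator norm is bounded uniformly in $N$.
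\end{abstract}

\pacs{61.20.Gy, 05.20.-y}

\maketitle

\section{Introduction}

Classical density functional theory (DFT) rests on the Hohenberg--Kohn--Sham--Mermin (HKSM) theorem \cite{hks,mermin,evans}, which lets the density profile replace the external potential as the independent variable. Its usual setting is the grand canonical ensemble (GCE). A fluid in a closed cavity belongs instead to the canonical ensemble (CE), where the density response has one zero mode for each species and the correlations acquire finite size tails \cite{lp,ramshaw}. Hernando \cite{hernando} argued, at a formal level, that removing these tails restores the Ornstein--Zernike (OZ) equations and the HKSM theorem for mixtures, so that the CE can be handled like the GCE. That work does not estimate how far apart the two theories are.

A good deal is known about the structure of the canonical theory. Chayes, Chayes and Lieb \cite{ccl} proved the existence and uniqueness of the potential in both ensembles for interactions without a hard core. Hard cores were then treated in the GCE \cite{cc}. A canonical OZ equation is given in \cite{wv}, variational formulations in \cite{ds,lutsko}, and a way to extract canonical data from the GCE in \cite{hs}.

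Less is known about the difference $\Delta[\rho]=F_{\rm c}[\rho]-F_{\rm gc}[\rho]$ between the two functionals. For one species, White {\it et al} \cite{white} proposed the approximation $\Delta\approx\frac12\ln(2\pi\,{\rm Var}\,N)$. The closest rigorous result is due to Jex, Lewin and Madsen \cite{jlm1,jlm2}. Their thermodynamic limit gives $\Delta=o(N)$, without a rate, for {\it constant} profiles in regular domains. Their interactions may have infinite range. For varying profiles their local density approximation is proved only in the GCE, because canonical trial states with a prescribed profile are hard to build. Cluster expansions give more precise information in each ensemble at low density \cite{pt,jkt}. We know of no published $o(N)$ bound on $\Delta$ for general inhomogeneous profiles at high density.

In this paper we prove that, for mixtures with finite-range interactions,
\[
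0\le\Delta[\rho]\le C\,(N^{1-1/d}+\ln N),
\]
and that this order cannot be lowered in any dimension. No assumption is made on the shape of the container, the smoothness of the field or the absence of phase transitions. The bound comes with a canonical HKSM theorem and a canonical OZ equation that allow hard cores and have constants independent of $N$. We also prove the formula of \cite{white} at low activity and show that it fails at coexistence.

The proof has two main steps. First, we assemble configurations with the right particle numbers from pieces of typical grand canonical ones. The fair division theorem of Stromquist and Woodall \cite{sw} bounds the number of pieces, and geometric separators in the style of \cite{mttv} bound the cost of the cuts. Second, we truncate the dual variational problem of \cite{ccl} and show by a local estimate that the truncation is never active.

Section 2 defines the two functionals and states the results. Section 3 contains the finite size estimates, and Section 4 applies them to the OZ equations. The HKSM theorem and the bound on $\Delta$ are proved in Section 5. Section 6 finds the size of $\Delta$ at coexistence and at low activity, and Section 7 concludes.

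\section{The two functionals}

A point $x$ consists of a position in ${\mathbb R}^d$ and a species $\alpha\in\{1,\ldots,p\}$. Integrals over $x$ include the sum over species. Energies are in units of $kT$ and thermal wavelengths are set to one. A finite configuration $X$ has particle numbers $\vn(X)\in{\mathbb N}^p$, with total $|X|$, and we write $X(f)=\sum_{x\in X}f(x)$. For vectors, $|\cdot|$ is the $\ell^1$ norm and $\ve_\alpha$ are the unit vectors. The energy $U(X)$ is the sum over pairs of a symmetric measurable potential $w(x,y)\in(-\infty,+\infty]$, and $W(x,X)=\sum_{y\in X}w(x,y)$. We assume finite range and local stability:
\begin{itemize}
\item[(A1)] $w(x,y)=0$ at distances $\ge r$, and there is $B\ge0$ such that $W(x,X)\ge-B$ whenever $U(X)<\infty$.
\end{itemize}
This covers all repulsive finite-range potentials, and hard cores with a bounded finite-range attraction.

Tile space by cubic {\it cells} $\omega$ of side $r$. Two cells are adjacent if their closures meet, so particles in distinct non-adjacent cells do not interact. For a union of cells $\Lambda$, let $\Lambda^+$ be $\Lambda$ together with its adjacent cells.

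An {\it activity} is a bounded function $\zeta\ge0$ of bounded support. Its part on species $\alpha$ is $\zeta_\alpha$. We put $\zeta(\Lambda)=\int_\Lambda\zeta$, $\|\zeta\|=\int|\zeta|$ and $\zeta^\Lambda=(1-1_\Lambda)\zeta$. With $\rmd X=\sum_n\rmd x_1\cdots\rmd x_n/n!$, the partition functions are
\[
Z(\vn;\zeta)=\int_{\vn(X)=\vn}\rme^{-U(X)}\prod_{x\in X}\zeta(x)\,\rmd X,\qquad \Xi(\zeta)=\sum_{\vn}Z(\vn;\zeta).
\]
The grand canonical state is $Q_\zeta$, and $Q_\zeta(\vn)=Z(\vn;\zeta)/\Xi(\zeta)$.

We fix $z=\rme^{\mu-V}$, where $\mu$ are the chemical potentials and the external potential $V$ is $+\infty$ outside the container. Let $Q=Q_z$ and let $\rho$ be its profile. We assume:
\begin{itemize}
\item[(A2)] $z$ is an activity with $z(\omega)\le A$ for every cell.
\item[(A3)] The mean numbers $N_\alpha=\int\rho_\alpha$ are integers, and $N_\alpha\ge\theta N$, where $N=|\vN|$ and $\theta>0$.
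\end{itemize}
Here $A$ need not be small. The canonical state $P_\zeta$ is $Q_\zeta$ conditioned on $\vn(X)=\vN$. The positive constants $c$, $C$ and $N_0$ depend only on $d,p,B,A,\theta$ and may change from line to line. We always take $N\ge N_0$, and we set
\[
S=N^{1-1/d}+\ln N .
\]
Pointwise statements hold almost everywhere on $\{z>0\}$.

A state $P$ with probability density $\psi(X)$ has intrinsic free energy $\int(U+\ln\psi)\psi\,\rmd X$. Its infimum over all states with profile $\rho$ is $F_{\rm gc}[\rho]$. The infimum over those that also have $\vn(X)=\vN$ almost surely is $F_{\rm c}[\rho]$. For a state with profile $\rho$ the free energy equals $H(P|Q)+\int\rho\ln z-\ln\Xi(z)$, where $H$ is the relative entropy. Hence
\begin{equation}\label{gap}
\fl \Delta[\rho]=F_{\rm c}[\rho]-F_{\rm gc}[\rho]=\inf\{H(P|Q):\ P\mbox{ has profile }\rho\mbox{ and }\vn(X)=\vN\}.
\end{equation}

\begin{theorem}\label{main}
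Assume (A1)--(A3) and $N\ge N_0$.

(i) There is a function $g$, with $|g|\le C$ and $\int\rho g^2\le CS$, such that the canonical state in the potential $V-g$ has profile $\rho$. This state is the unique minimizer in (\ref{gap}). Among bounded functions, $g$ is unique up to one additive constant per species.

(ii) $\ 0\le-\ln Q(\vN)\le\Delta[\rho]\le CS$.
\end{theorem}

\begin{theorem}\label{oz}
Assume (A1)--(A3) and $N\ge N_0$, and let $\sigma$ be the profile of $P_z$. For every $f\in L^2(\sigma)$,
\begin{equation}\label{var}
{\rm Var}_{P_z}X(f)\ge c\sum_\alpha\min_{a\in{\mathbb R}}\int\sigma_\alpha(f-a)^2 .
\end{equation}
Hence the canonical OZ equation has a unique solution on the functions with zero mean for each species, and its operator norm is at most $C$. The same holds for the canonical state of Theorem \ref{main}.
\end{theorem}

\begin{theorem}\label{sharp}
(i) For each $d\ge2$ there is a sequence of one-component hard sphere systems, satisfying (A1)--(A3) with fixed constants, for which $N\to\infty$ and $\Delta[\rho]\ge cN^{1-1/d}$.

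(ii) There is $A_0>0$, depending only on $d,p,B,\theta$, such that if (A1)--(A3) hold with $A=A_0$ and $N\ge N_0$, then
\[
\left|\Delta[\rho]-\frac12\ln\det(2\pi\Sigma)\right|\le\frac CN .
\]
Here $\Sigma$ is the covariance matrix of $\vn(X)$ under $Q$, and $cN\le\Sigma\le CN$.
\end{theorem}

The number $-\ln Q(\vN)$ has a direct meaning. It is the error made when the canonical free energy in the potential $V$ is computed by minimizing the grand canonical functional at fixed $\int\rho_\alpha$.

The condition $N\ge N_0$ cannot be dropped. Take four cavities, each holding at most one sphere, such that a sphere in the central one blocks the other three, which are mutually compatible. Choose $z$ so that the mean number is 2. Then $\rho>0$ in the central cavity, but no two-particle configuration occupies it, so $\Delta[\rho]=\infty$.

We shall use some elementary consequences of (A1). Since $U(X\cup Y)\ge U(X)-B|Y|$, for any activities $\zeta,\zeta'$ and $t\ge0$,
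\begin{eqnarray}
\Xi(\zeta+\zeta')\le\Xi(\zeta)\exp(\rme^B\|\zeta'\|),\label{remove}\\
Q_\zeta(X\cap\Lambda=\emptyset\mid X\setminus\Lambda)\ge\exp(-\rme^B\zeta(\Lambda)),\label{empty}\\
\Ex_{Q_\zeta}\rme^{t|X\cap\Lambda|}\le\exp[\rme^B(\rme^t-1)\zeta(\Lambda)].\label{moment}
\end{eqnarray}
Also $\rho(x)=z(x)\Ex_Q\rme^{-W(x,X)}$, and $W(x,X)=0$ if $x\in\omega$ and $\omega^+$ is empty. With $\kappa=\exp(-3^dA\rme^B)$ this gives
\begin{equation}\label{rhoz}
\kappa z\le\rho\le\rme^Bz,\qquad cN\le\|z_\alpha\|\le CN .
\end{equation}

\section{Finite size effects}

We first show that adding or removing a particle changes the canonical free energy by a bounded amount. The constants must survive a perturbation of the activity that is small on average but may be large locally.

\begin{lemma}\label{res}
There are $\delta\in(0,\theta/2]$ and $R\ge1$, depending only on $d,p,B,A,\theta$, with the following property. Let $\zeta$ be an activity with $\|\zeta-z\|\le\delta N$. Suppose that $Q_\zeta(\vn_0)\ge\rme^{-\delta N}$ for some $\vn_0$ in ${\cal B}=\{\vn:\max_\alpha|n_\alpha-N_\alpha|\le\delta N\}$. Then $Q_\zeta(\vN)\ge R^{-|\vn_0-\vN|}Q_\zeta(\vn_0)$, and
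\begin{equation}\label{ratio}
R^{-|\vm|}\le\frac{Z(\vN-\vm;\zeta)}{Z(\vN;\zeta)}\le R^{|\vm|}\qquad\mbox{for all }0\le\vm\le\vN .
\end{equation}
\end{lemma}

\pf{Proof} Put $a=3^dA+1$, and call a cell tame if $\zeta(\omega^+)\le a$. At most $3^d\delta N$ cells are not tame. So for small $\delta$ the tame cells carry $\zeta_\alpha$-mass at least $\|z_\alpha\|/2$. One of the $3^d$ residue classes modulo 3 then contains tame cells of total $\zeta_\alpha$-mass $M\ge cN$. Their neighbourhoods $\omega^+$ are disjoint.

Let $\Phi(X)$ be the sum of $\zeta_\alpha(\omega)$ over those of these cells for which $\omega^+$ is empty. Apply (\ref{empty}) to one neighbourhood at a time, with $\kappa'=\exp(-a\rme^B)$:
\[
\Ex_{Q_\zeta}\rme^{-\Phi/a}\le\prod_\omega\left[1-\kappa'(1-\rme^{-\zeta_\alpha(\omega)/a})\right]\le\rme^{-\kappa'M/(2a)} .
\]
Thus $Q_\zeta(\Phi<c_1N)\le\rme^{-c_1N}$, with $c_1>0$ independent of $\delta$ once $\delta$ is small. We now use
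\begin{equation}\label{insert}
\fl (n_\alpha+1)Q_\zeta(\vn+\ve_\alpha)=\Ex_{Q_\zeta}\left[1_{\vn(X)=\vn}\int\zeta_\alpha(x)\rme^{-W(x,X)}\rmd x\right].
\end{equation}
The inner integral lies between $\Phi(X)$ and $\rme^B\|\zeta\|$. So if $\vn$ and $\vn+\ve_\alpha$ are in ${\cal B}$, then $Q_\zeta(\vn+\ve_\alpha)\le C_1Q_\zeta(\vn)$. If also $Q_\zeta(\vn)\ge2\rme^{-c_1N}$, then $Q_\zeta(\vn+\ve_\alpha)\ge Q_\zeta(\vn)/C_1$. Here $C_1\ge1$ does not depend on $\delta$.

Choose $\delta$ with $\delta(1+2p\ln C_1)\le c_1/2$. Every point of ${\cal B}$ is at most $2p\delta N$ steps from $\vn_0$, so by induction $Q_\zeta(\vn)\ge\rme^{-c_1N/2}\ge2\rme^{-c_1N}$ throughout ${\cal B}$. Both bounds therefore hold for all neighbouring points of ${\cal B}$. This proves the first claim, and (\ref{ratio}) when $\vN-\vm\in{\cal B}$.

Otherwise $|\vm|>\delta N$. The ratio in (\ref{ratio}) is then at most $1/Q_\zeta(\vN)\le(\rme C_1^p)^{|\vm|}$. For the lower bound, iterate the upper estimate in (\ref{insert}) and use $n!/(n-m)!\ge(n/\rme)^m$. \epf

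Next we order the cells so that every cut is cheap. The mass of a cell is $z(\omega)$, and cells of zero mass are ignored.

\begin{lemma}\label{order}
The cells can be linearly ordered so that, for each division into an initial and a final segment, the cells adjacent to a cell of the other segment have total mass at most $CS$.
\end{lemma}

\pf{Proof} Consider a set of cells of mass $M>2^{d+1}A$, with integer coordinates $k_1,\ldots,k_d$. Let $a_i$ be the least integer such that $\{k_i\le a_i\}$ has mass at least $M/(4d)$. Let $b_i$ be the greatest integer such that $\{k_i\ge b_i\}$ has mass at least $M/(4d)$. The box $\prod_i[a_i,b_i]$ has mass above $M/2$, so it contains at least $M/(2A)$ cells. Hence $b_i-a_i\ge\frac12(M/2A)^{1/d}$ for some $i$.

By averaging, there is $t$ with $a_i\le t<b_i$ for which the two layers $k_i=t$ and $k_i=t+1$ have mass at most $2M/(b_i-a_i)\le CM^{1-1/d}$. Split the set between these layers and place one part before the other. Each part has mass at most $(1-1/(4d))M$. Start from the set of all cells and repeat until the masses are at most $2^{d+1}A$. Order these last sets arbitrarily.

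Fix a division. The sets of the construction that meet both segments are nested, and their masses decrease geometrically. Take two adjacent cells in different segments, and the smallest set containing both. Either this set is one of the last sets, or the two cells lie in its separating layers. Summing along the nested sets gives $CN^{1-1/d}$ for $d\ge2$ and $C\ln N$ for $d=1$. \epf

The central estimate says that the mean particle numbers are never rarer than surface order, even if they lie between two phases. We use the following theorem \cite{sw}: {\it given $n$ finite non-atomic measures on an interval and $t\in[0,1]$, some union of at most $n$ subintervals carries the fraction $t$ of each measure.}

\begin{lemma}\label{mean}
Under (A1)--(A3), $Q(\vN)\ge\rme^{-CS}$.
\end{lemma}

\pf{Proof} Group consecutive cells of Lemma \ref{order} into $k\le CN$ blocks of mass between 1 and $A+1$; the last block may be lighter. A {\it run} $I$ is a union of consecutive blocks. Let $I^\circ$ consist of the cells of $I$ that are not adjacent to any cell of positive mass outside $I$. Then $z(I\setminus I^\circ)\le CS$.

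Call $X$ {\it regular} if the following hold:
\begin{itemize}
\item[(a)] $|X|\le C_2N$;
\item[(b)] each block and each set $I\setminus I^\circ$ contains at most $C_2S$ particles;
\item[(c)] for each run $I$, the value taken by $\vn(X\cap I^\circ)$ has $Q$-probability at least $N^{-p-5}$.
\end{itemize}
For $C_2$ large, (\ref{moment}) with $t=1$ shows that (a) or (b) fails with probability at most $CN^{-3}$. The probability that (a) holds and (c) fails is at most $k^2(C_2N+1)^pN^{-p-5}\le CN^{-3}$.

Since $\Ex_Q|X|^2\le CN^2$, the Cauchy--Schwarz inequality shows that the mean ${\bf v}$ of $\vn(X)$, conditioned on regularity, obeys $|{\bf v}-\vN|\le1$. By Carath\'eodory's theorem there are at most $p+1$ regular configurations $X_i$, and weights $t_i>0$ of sum one, with ${\bf v}=\sum_it_i\vn(X_i)$.

Represent block $j$ by $[j-1,j]$. For each $i$ and $\alpha$, spread the $\alpha$-particles of $X_i$ in that block uniformly over this interval. This gives at most $p(p+1)$ non-atomic measures on $[0,k]$. Apply the quoted theorem at most $p$ times, each time removing the set just chosen and closing up the gaps. We obtain a partition of $[0,k]$ into sets $E_i$, with at most $2p^2(p+1)$ cuts in all, such that $E_i$ carries the fraction $t_i$ of every measure.

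Round the cuts down to integers. This partitions the cells into at most $2p^2(p+1)+1$ runs $I_j$, each labelled by the index $i(j)$ of the set it came from. Put $\vm_j=\vn(X_{i(j)}\cap I_j^\circ)$ and $\vn_0=\sum_j\vm_j$. By (b), $|\vn_0-\vN|\le CS$.

For any run $I$, the regions $I^\circ$ and the complement of $I$ do not interact. Removing the particles in $I\setminus I^\circ$ as in (\ref{remove}) gives
\[
\Xi(z)\,Q(\vn(X\cap I^\circ)=\vm)\le\rme^{CS}Z(\vm;1_{I^\circ}z)\,\Xi(z^I).
\]
Also $\Xi(z)\ge\Xi(1_{I^\circ}z)\,\Xi(z^I)$. Together with (c), these yield
\[
Z(\vm_j;1_{I_j^\circ}z)\ge\rme^{-CS}N^{-p-5}\,\Xi(1_{I_j^\circ}z).
\]
The regions $I_j^\circ$ do not interact with one another. Hence $Z(\vn_0;z)\ge\prod_jZ(\vm_j;1_{I_j^\circ}z)$ and, by (\ref{remove}), $\Xi(z)\le\rme^{CS}\prod_j\Xi(1_{I_j^\circ}z)$. The number of factors is bounded and $\ln N\le S$, so $Q(\vn_0)\ge\rme^{-CS}$. Since $S=o(N)$, Lemma \ref{res} with $\zeta=z$ completes the proof. \epf

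The last lemma expresses that the rest of a closed system acts as a reservoir for any small region.

\begin{lemma}\label{local}
Let $\zeta=z\rme^g$ with $|g|\le K'$, $\|\zeta-z\|\le\delta N/2$ and $Q_\zeta(\vN)\ge\rme^{-\delta N/4}$. Let $N$ be large, depending also on $K'$. Let $\sigma$ be the profile of $P_\zeta$, and put $q(\Lambda)=P_\zeta(X\cap\Lambda=\emptyset)$. For every union $\Lambda$ of at most $\sqrt N$ cells, possibly empty, (\ref{ratio}) holds for the activity $\zeta^\Lambda$. Moreover,
\begin{eqnarray}
R^{-1}q(\omega^+)\,\zeta\le\sigma\le\rme^BR\,\zeta\quad\mbox{on each cell }\omega,\label{loc1}\\
-\ln q(\Lambda)\le\int_\Lambda(g+\ln R)\sigma+\rme^Bz(\Lambda),\label{loc2}\\
-\ln q(\Lambda)\ge\ln\Xi(1_{\Gamma}\zeta/R)-\ln2\quad\mbox{if }\Gamma^+\subset\Lambda.\label{loc3}
\end{eqnarray}
\end{lemma}

\pf{Proof} We have $\zeta(\Lambda)\le A\rme^{K'}\sqrt N$, so $\|\zeta^\Lambda-z\|\le\delta N$. Removing the particles in $\Lambda$ gives
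\begin{equation}\label{split}
Z(\vN;\zeta)\le\sum_{\vm\le\vN}Z(\vN-\vm;\zeta^\Lambda)\prod_\alpha\frac{(\rme^B\zeta_\alpha(\Lambda))^{m_\alpha}}{m_\alpha!}.
\end{equation}
The terms with $|\vm|>\delta N$ add up to at most $\Xi(\zeta)\exp[-\delta N+\rme^{B+1}\zeta(\Lambda)]\le Z(\vN;\zeta)/2$. So some $\vm$ with $|\vm|\le\delta N$ satisfies
\[
Z(\vN-\vm;\zeta^\Lambda)\ge\frac12\rme^{-\rme^B\zeta(\Lambda)}Z(\vN;\zeta)\ge\rme^{-\delta N}\Xi(\zeta^\Lambda).
\]
Thus Lemma \ref{res} applies to $\zeta^\Lambda$. Note that $q(\Lambda)=Z(\vN;\zeta^\Lambda)/Z(\vN;\zeta)$.

For $x\in\omega$ of species $\alpha$, the quantity $Z(\vN;\zeta)\sigma(x)/\zeta(x)$ lies between $Z(\vN-\ve_\alpha;\zeta^{\omega^+})$ and $\rme^BZ(\vN-\ve_\alpha;\zeta)$. With (\ref{ratio}) this gives (\ref{loc1}).

Repeat (\ref{split}) with $\zeta$ replaced by $z/R$ inside $\Lambda$, and use (\ref{ratio}). The result is
\[
\Ex_{P_\zeta}\exp[-X(1_\Lambda(g+\ln R))]\le q(\Lambda)\exp(\rme^Bz(\Lambda)).
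\]
Jensen's inequality gives (\ref{loc2}).

Finally, $\Gamma$ does not interact with the complement of $\Lambda$. Therefore
\[
\fl Z(\vN;\zeta)\ge\sum_{\vm\le\vN}Z(\vm;1_\Gamma\zeta)Z(\vN-\vm;\zeta^\Lambda)\ge Z(\vN;\zeta^\Lambda)\sum_{\vm\le\vN}Z(\vm;1_\Gamma\zeta/R).
\]
The mean particle number at activity $1_\Gamma\zeta/R$ is at most $\rme^B\zeta(\Gamma)\le\theta N/2$. By Markov's inequality the last sum is at least $\Xi(1_\Gamma\zeta/R)/2$, which proves (\ref{loc3}). \epf

\section{OZ equations at fixed particle numbers}

In the GCE, lower bounds on fluctuations go back to Ginibre \cite{ginibre}; see also \cite{df}. Inequality (\ref{var}) is a canonical counterpart that holds for every one-body observable.

\pf{Proof of Theorem \ref{oz}} By Lemma \ref{mean}, Lemma \ref{local} applies with $g=0$. It gives $cz\le\sigma\le Cz$, and $q(\Lambda)\ge c$ when $\Lambda$ has at most $2\cdot3^d$ cells.

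Fix a species $\alpha$ and consider the cells with $u_\omega=z_\alpha(\omega)>0$. Let $f_\omega$ and $s_\omega^2$ be the mean and variance of $f$ for the probability $1_\omega z_\alpha/u_\omega$. Independently of $X$, mark each cell with probability $1/2$, and select the marked cells that have no marked neighbour. Any one cell, or any two non-adjacent cells, are selected with probability at least $c$. Call a selected cell {\it available} if $\omega^+\setminus\omega$ is empty and $\omega$ is either empty or holds exactly one particle, of species $\alpha$.

Condition on the marks, the set of available cells and the configuration outside those cells. Refilling available cells with zero or one $\alpha$-particle changes neither the energy nor the set of available cells. So their occupations $\eta_\omega\in\{0,1\}$ have conditional weight $\prod u_\omega^{\eta_\omega}$, subject to a fixed total $m\le N$. Given the occupations, the positions are independent with laws $1_\omega z_\alpha/u_\omega$. Since $\sum\eta_\omega$ is fixed, the conditional variance of $X(f)$ is
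\begin{equation}\label{condvar}
\sum_\omega s_\omega^2\,\Ex\eta_\omega-\sum_{\{\omega,\omega'\}}{\rm Cov}(\eta_\omega,\eta_{\omega'})(f_\omega-f_{\omega'})^2 .
\end{equation}

Let $p_{ij}$ be the conditional law of $(\eta_\omega,\eta_{\omega'})$, and let $e_k$ be the elementary symmetric polynomials in the other weights. Then $p_{00},p_{10},p_{01},p_{11}$ are proportional to $e_m$, $u_\omega e_{m-1}$, $u_{\omega'}e_{m-1}$, $u_\omega u_{\omega'}e_{m-2}$. For $m\ge1$, Newton's inequality gives $e_me_{m-2}\le(1-1/m)e_{m-1}^2$. Hence
\[
-{\rm Cov}(\eta_\omega,\eta_{\omega'})=p_{10}p_{01}-p_{00}p_{11}\ge\frac{u_{\omega'}}{Nu_\omega}\,p_{10}^2 ,
\]
which also holds for $m=0$.

Set $p_{10}=0$ unless both cells are available. For non-adjacent cells put $\Lambda=\omega^+\cup\omega'^+$. Averaging over the conditioning and using (\ref{ratio}),
\[
\Ex p_{10}\ge c\,u_\omega\frac{Z(\vN-\ve_\alpha;z^\Lambda)}{Z(\vN;z)}\ge c\,u_\omega R^{-1}q(\Lambda)\ge c\,u_\omega .
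\]
In the same way, $\omega$ is available and occupied with probability at least $cu_\omega$. The variance is at least the average of (\ref{condvar}), and $\Ex p_{10}^2\ge(\Ex p_{10})^2$. Therefore
\[
{\rm Var}_{P_z}X(f)\ge c\sum_\omega u_\omega s_\omega^2+\frac cN\sum_{\omega,\omega'\ {\rm non\mbox{-}adjacent}}u_\omega u_{\omega'}(f_\omega-f_{\omega'})^2 .
\]
Let $a$ be the $z_\alpha$-mean of $f$, and $G=\sum u_\omega(f_\omega-a)^2$. The double sum over all ordered pairs equals $2\|z_\alpha\|G\ge cNG$. The adjacent pairs contribute at most $4\cdot3^dAG$. For large $N$ the variance is thus at least $c\int z_\alpha(f-a)^2$. Averaging over $\alpha$ proves (\ref{var}).

Write the pair density as $\sigma(x)\sigma(y)[1+h(x,y)]$. Removing two particles and using (\ref{ratio}) shows that $|h|\le C$. The response operator
\[
(Tf)(x)=f(x)+\int h(x,y)\sigma(y)f(y)\,\rmd y
\]
is symmetric on $L^2(\sigma)$, has quadratic form ${\rm Var}_{P_z}X(f)$, and annihilates functions that are constant on each species. On their orthogonal complement $L^2_0$, (\ref{var}) says that $T\ge c$.

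On $L^2_0$, the operator $T-1$ has the kernel $\tilde h=h+\delta_{\alpha\alpha'}/N_\alpha$, where $\alpha,\alpha'$ are the species of $x,y$. The operator $\tilde c=1-T^{-1}=T^{-1}(T-1)$ has norm at most $C$. It is Hilbert--Schmidt, so it has a kernel. It is the unique solution on $L^2_0$ of
\begin{equation}\label{ozeq}
\tilde h(x,y)=\tilde c(x,y)+\int\tilde c(x,x')\sigma(x')\tilde h(x',y)\,\rmd x' .
\end{equation}
The last claim of the theorem holds because the activity $z\rme^g$ constructed in Section 5 satisfies (A2) and (A3) with a larger constant $A$. \epf

The subtraction of a separable term in $\tilde h$ is in the spirit of \cite{ramshaw,hernando,wv}. The whole hierarchy follows from (\ref{ozeq}). Let $\sigma_f$ be the profile of $P_{z\rme^f}$. The map $f\mapsto\sigma_f/\sigma-1$ is analytic near zero on $L^\infty\cap L^2_0$, with derivative $T$. Since $T-1$ maps $L^2$ into $L^\infty$, $T$ is also invertible on this space. By the inverse function theorem, the potential and $F_{\rm c}$ are analytic functionals of the profile near $\sigma$. Their derivatives define the direct correlation functionals of all orders, and differentiating the inverse relation gives the $n$-body OZ equations. We do not claim that this neighbourhood is uniform in $N$.

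\section{HKSM theorem in the CE}

For bounded $f$ define
\begin{eqnarray}
\fl D(f)=\ln\Ex_Q\rme^{X(f)}-\int\rho f,\nonumber\\
\fl J(f)=\int\rho f-\ln\Ex_Q\left[\rme^{X(f)}1_{\vn(X)=\vN}\right]=-D(f)-\ln Q_{z\rme^f}(\vN).\label{J}
\end{eqnarray}
By Lemma \ref{mean}, $J$ is finite. It is concave, and it does not change when a constant is added to $f$ on one species. Put $\phi(t)=\min(|t|,t^2)$.

\begin{lemma}\label{coer}
For all bounded $f$, $\ D(f)\ge c\int z\,\phi(f)$.
\end{lemma}

\pf{Proof} Every centred random variable $Y$ satisfies $\ln\Ex\rme^Y\ge\Ex\phi(Y)/5$. If $\Ex|Y|\le4$, this follows from $\rme^t\ge1+t+\phi(t)/\rme$ and the concavity of the logarithm. If $\Ex|Y|>4$, it follows from $\Ex\rme^Y\ge\Ex\rme^{Y_+}-1\ge\rme^{\Ex|Y|/2}-1\ge\rme^{\Ex|Y|/4}$.

Fix a residue class of cells modulo 2 and condition on the configuration outside it. The cells of the class are then independent. Let $Y_\omega$ be $X(1_\omega f)$ minus its conditional mean. Jensen's inequality and the bound above give $D(f)\ge\frac15\sum_\omega\Ex_Q\phi(Y_\omega)$.

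With probability at least $\kappa$, the set $\omega^+\setminus\omega$ is empty. In that case $\omega$ is conditionally empty with probability at least $\kappa$, and holds a single particle at $x$ with density at least $\kappa z(x)$. If $m$ denotes the conditional mean in that case, then
\[
\Ex_Q\phi(Y_\omega)\ge\kappa^2\left[\phi(m)+\int_\omega z\,\phi(f-m)\right]\ge c\int_\omega z\,\phi(f).
\]
The last step uses $\phi(s+t)\le4\phi(s)+4\phi(t)$ and $z(\omega)\le A$. Average over the $2^d$ classes. \epf

\pf{Proof of Theorem \ref{main}} Fix $K\ge1$. Constants $C_K$ may depend on $K$, and $N$ is taken large depending on $K$. {\it The constants $c$, $C$ and $\varepsilon$ below do not depend on $K$.}

{\it Step 1: the truncated problem.} The set $\{|f|\le K\}$ is convex and weakly compact in $L^2(z)$, and $J$ is concave and continuous on it. So $J$ has a maximizer $f$ in this set. Let $\sigma$ be the profile of $P_{z\rme^f}$. The gradient of $J$ at $f$ is $\rho-\sigma$, hence
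\begin{equation}\label{kkt}
\sigma\ge\rho\ \mbox{ on }\{f<K\},\qquad\sigma\le\rho\ \mbox{ on }\{f>-K\}.
\end{equation}

{\it Step 2: smallness on average.} By Lemma \ref{coer}, there are constants $\lambda_\alpha$ such that $g=f+\lambda$ minimizes $D$ among such shifts of $f$. Put $\zeta=z\rme^g$. Stationarity says that $Q_\zeta$ has mean numbers $\vN$. Also $P_\zeta=P_{z\rme^f}$ and $J(g)=J(f)$.

By (\ref{moment}), $D(g)\le D(f)\le C_KN$. Lemma \ref{coer} and (\ref{rhoz}) then give $|\lambda_\alpha|\le C_K$, so $|g|\le C_K$. Thus $\zeta$ satisfies (A2) and (A3) with $A$ replaced by $C_K$. Lemma \ref{mean} applies to it, and (\ref{J}) gives
\begin{equation}\label{sandwich}
0\le-\ln Q(\vN)=J(0)\le J(g)=-D(g)-\ln Q_\zeta(\vN)\le C_KS-D(g).
\end{equation}
Hence $D(g)\le C_KS$. By Lemma \ref{coer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int zg^2\le C_KS,\qquad\|\zeta-z\|\le C_K\sqrt{NS}.
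\end{equation}
For large $N$, Lemma \ref{local} therefore applies to $\zeta$.

By (\ref{small}), on each species the essential infimum of $g$ is at most 1 and the essential supremum is at least $-1$. Since $g$ and $f$ differ there by a constant,
\begin{equation}\label{ends}
g\le1\ \mbox{ on }\{f=-K\},\qquad g\ge-1\ \mbox{ on }\{f=K\}.
\end{equation}

{\it Step 3: a pointwise bound.} On $\{f<K\}$, (\ref{rhoz}), (\ref{kkt}) and (\ref{loc1}) give $\kappa z\le\rho\le\sigma\le C\zeta$. With (\ref{ends}), we obtain $g\ge-C$ everywhere.

For the upper bound, fix a cell $\omega$. Let $\Lambda_\ell$ be the cube of $(2\ell+1)^d$ cells centred on it, so that $\Lambda_\ell^+=\Lambda_{\ell+1}$. Let $L$ be the largest $\ell$ with $(2\ell+1)^d\le\sqrt N$, and put $a_\ell=\int_{\Lambda_\ell}g_+\rho$.

We have $\sigma\le\rho$ on $\{f>-K\}$. On $\{f=-K\}$ we have $g\le1$ and $\sigma\le C\zeta\le Cz$. So $(g+\ln R)\sigma\le g_+\rho+Cz$ everywhere, and (\ref{loc2}) gives
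\begin{equation}\label{up}
-\ln q(\Lambda_\ell)\le a_\ell+C(2\ell+1)^d\qquad(\ell\le L).
\end{equation}

Now let $u=(g-B-\ln R)1_{\Lambda_\ell}$. By (A1), each particle in $\Lambda_\ell$ has interaction at least $-B$ with the particles outside. It follows that $\Ex_Q\rme^{X(u)}\le\Xi(1_{\Lambda_\ell}\zeta/R)$. By Lemma \ref{coer}, the bounds $z\ge\rme^{-B}\rho$ and $\phi(t)\ge t-1$, and $g\ge-C$,
\[
\ln\Xi(1_{\Lambda_\ell}\zeta/R)\ge\int\rho u+c\int z\,\phi(u)\ge(1+\varepsilon)a_\ell-C(2\ell+1)^d
\]
for some $\varepsilon>0$. Combine this with (\ref{loc3}) and (\ref{up}) for $\Lambda_{\ell+1}$:
\[
(1+\varepsilon)a_\ell\le a_{\ell+1}+C(2\ell+3)^d\qquad(1\le\ell<L).
\]
Since $a_L\le C_KN$ and $L$ grows as a power of $N$, iteration gives
\[
a_1\le C\sum_{\ell\ge1}\frac{(2\ell+3)^d}{(1+\varepsilon)^\ell}+\frac{C_KN}{(1+\varepsilon)^{L-1}}\le C
\]
for large $N$. By (\ref{up}), $q(\omega^+)\ge c$, and then $\sigma\ge c\zeta$ by (\ref{loc1}). On $\{f>-K\}$ this gives $c\zeta\le\sigma\le\rho\le\rme^Bz$. Together with (\ref{ends}), we have proved that $|g|\le C_*$, with $C_*$ independent of $K$.

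{\it Step 4: removing the truncation.} Take $K=C_*+1$. Then $g$ itself is a maximizer of the truncated problem, and $|g|<K$. Applying (\ref{kkt}) to $g$ gives $\sigma=\rho$.

Every state $P$ admissible in (\ref{gap}) satisfies $H(P|Q)=H(P|P_\zeta)+J(g)$. So $P_\zeta$ is the unique minimizer and $\Delta[\rho]=J(g)$. The remaining bounds are (\ref{sandwich}) and (\ref{small}).

Suppose that another bounded $g'$ gives the canonical profile $\rho$. The two relative entropies between $P_\zeta$ and $P_{z\rme^{g'}}$ then add up to zero, so the states coincide and $X(g'-g)$ is almost surely constant. By (\ref{var}) for the activity $\zeta$, the difference $g'-g$ is constant on each species. \epf

\section{Size of the ensemble correction}

To reach the surface order we use the external potential to realize a decorated Ising model \cite{fisher}. Surface order deviations for the Ising model are classical \cite{schonmann}. We need only the following result of Deuschel and Pisztora \cite[Theorem 1.1]{dp}. {\it Let $d\ge2$ and $0<\varepsilon<1/2$. For Bernoulli site percolation with parameter close enough to one, a cube of large side $L$ contains an open cluster of at least $(1-\varepsilon)L^d$ sites, except with probability at most $\exp(-cL^{d-1})$.}

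\pf{Proof of Theorem \ref{sharp}(i)} Take hard spheres of diameter $0.6$. Consider the graph $\{1,\ldots,L\}^d$, with $M=L^d$ vertices and $E=dM(1-1/L)$ edges. Confine the sphere centres to balls of radius $0.04$ around the vertices and the edge midpoints. Each cavity holds at most one sphere. The only other exclusions are between a vertex and its incident edges.

For $t>1$, let $z$ be constant on each cavity, with integral $t^{\deg(v)/2}$ at a vertex $v$ and $t-1$ at an edge. Set $\eta_v=1$ if $v$ is empty and $\eta_v=0$ otherwise. Summing over the edge cavities leaves the weight
\[
\prod_vt^{(1-\eta_v)\deg(v)/2}\prod_{\{v,v'\}}t^{\eta_v\eta_{v'}}=t^{E-n_{\rm dis}/2},
\]
where $n_{\rm dis}$ counts the edges with $\eta_v\ne\eta_{v'}$. This is the zero-field Ising model with free boundaries. Given $\eta$, the edges with both ends empty are occupied independently with probability $1-1/t$.

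The random-cluster representation has edge parameter $s=1-t^{-1/2}$. The spins are constant on its clusters, and it dominates bond percolation with parameter $s/(2-s)$ \cite{grimmett}. In the latter, call a site open if all its edges in the positive directions are open. The sites are then independent, and neighbouring open sites are connected.

Take $\varepsilon=1/(100d)$, a large constant $t_0\ge200d$, and $t\in[t_0,2t_0]$. By the quoted theorem, at least $(1-\varepsilon)M$ of the $\eta_v$ are equal, except with probability $\exp(-cL^{d-1})$.

If their common value is 0, then $|X|\le M+d\varepsilon M=1.01M$. If it is 1, at least $E-0.02M$ edges have both ends empty. By the binomial tail bound, at most $0.01M$ of these are unoccupied, except with probability $\rme^{-cM}$. In this case $|X|\ge(d-0.04)M$ for large $L$.

By spin symmetry the mean number is
\[
N=\frac M2+\frac12\left(1-\frac1t\right)(E-\Ex_Qn_{\rm dis}),
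\]
and $\Ex_Qn_{\rm dis}\le0.02M+o(1)$. So $N/M$ lies between $(d+1)/2-0.05$ and $(d+1)/2$, which is strictly between the two ranges above.

The function $\Ex_Qn_{\rm dis}$ is continuous and decreasing in $t$. Hence $N$ increases by more than one over $[t_0,2t_0]$ for large $L$, and we can choose $t$ so that $N$ is an integer. Then $Q(N)\le2\exp(-cL^{d-1})$, and Theorem \ref{main}(ii) gives the claim. \epf

Adding independent ideal species gives an example for any $p$. In these systems ${\rm Var}\,|X|\le CN^2$, so the approximation of \cite{white} predicts only $O(\ln N)$. At low activity it is correct, as we now show by combining (\ref{sandwich}) with a standard local limit argument.

\pf{Proof of Theorem \ref{sharp}(ii)} We use \cite[Theorem 2.1]{pu} with $a=1$ and $b=B$. It applies to complex $\zeta$ with $\int_\omega|\zeta|\le A_1=3^{-d}\rme^{-1-3B}$ for all cells. It states that $\Xi(\zeta)=\exp\sum_{n\ge1}\int\varphi_n\zeta^{\otimes n}$, where $\varphi_n$ are the Mayer coefficients, $\varphi_1=1$, and
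\[
\sum_{n\ge1}n\int|\varphi_n(x,x_2,\ldots,x_n)|\prod_{i=2}^n|\zeta(x_i)|\,\rmd x_i\le\rme^{1+2B}.
\]
Let $b_{\vm}(\zeta)$ collect the terms with $m_\alpha$ particles of species $\alpha$. Let $\lambda\ge2$, and let $\zeta,\zeta'$ be activities with cell masses at most $A_1/(2\lambda)$. Applying the bound to $\lambda\max(\zeta,\zeta')$ gives
\begin{equation}\label{mayer}
\sum_{\vm}\lambda^{|\vm|-1}|b_{\vm}(\zeta)-b_{\vm}(\zeta')|\le\rme^{1+2B}\|\zeta-\zeta'\|.
\end{equation}
Taking $\zeta'=0$, we get $\sum_{|\vm|\ge2}|\vm|^4|b_{\vm}(\zeta)|\le C\|\zeta\|/\lambda$. Also $b_{\ve_\alpha}(\zeta)=\|\zeta_\alpha\|$.

Use the constants of Theorem \ref{main} for $A=1$. Take $\lambda$ large, and then $A_0\le\rme^{-C_*}A_1/(2\lambda)$. The estimates above apply to both $z$ and $z\rme^g$, and both have mean numbers $\vN$. For either activity $\zeta$, the covariance is $\Sigma_\zeta=\sum b_{\vm}\vm\vm^{\rm T}$, and $cN\le\Sigma_\zeta\le CN$.

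The characteristic function of $\vn(X)-\vN$ is $\exp[\chi_1({\bf t})+\rmi\chi_2({\bf t})]$, where
\begin{eqnarray*}
\chi_1=\sum b_{\vm}(\cos{\bf t}\cdot\vm-1)=-\frac12{\bf t}\cdot\Sigma_\zeta{\bf t}+O(N|{\bf t}|^4),\\
\chi_2=\sum b_{\vm}(\sin{\bf t}\cdot\vm-{\bf t}\cdot\vm)=O(N|{\bf t}|^3).
\end{eqnarray*}
For large $\lambda$ the terms with $|\vm|=1$ dominate, so $\chi_1\le-cN|{\bf t}|^2$ on $[-\pi,\pi]^p$. On that cube,
\[
\left|\rme^{\chi_1}\cos\chi_2-\rme^{-{\bf t}\cdot\Sigma_\zeta{\bf t}/2}\right|\le C(N|{\bf t}|^4+N^2|{\bf t}|^6)\,\rme^{-cN|{\bf t}|^2}.
\]
Fourier inversion gives $-\ln Q_\zeta(\vN)=\frac12\ln\det(2\pi\Sigma_\zeta)+O(1/N)$.

Now let $\zeta=z\rme^g$. By (\ref{mayer}) and Lemma \ref{coer}, the matrices $\Sigma_\zeta$ and $\Sigma_z$ differ in norm by at most $C\|\zeta-z\|\le C\sqrt{ND(g)}$. Since $\Delta[\rho]=J(g)$, (\ref{sandwich}) yields
\[
0\le\Delta[\rho]+\ln Q(\vN)\le-D(g)+C\sqrt{D(g)/N}+\frac CN\le\frac CN .
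\]
The formula for $-\ln Q(\vN)$ completes the proof. \epf

In particular, the term $\ln N$ in Theorem \ref{main} cannot be dropped when $d=1$.

\section{Conclusions}

We have shown that a large closed mixture reproduces any grand canonical profile satisfying (A1)--(A3), after a uniformly bounded change of the external potential. Its density response is uniformly invertible once the constant modes are removed. These statements turn the formal scheme of \cite{hernando} into a theorem with size-independent bounds, valid for hard cores and at phase transitions.

The cost of fixing the particle numbers is $O(N^{1-1/d}+\ln N)$, and this order is optimal in every dimension. It also bounds the error of the common practice of minimizing the grand canonical functional at fixed mass. At low activity the cost is given by the fluctuation formula of \cite{white} up to $O(1/N)$, whereas at coexistence it can be as large as the cost of an interface.

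The proofs use the finite range of the interaction, the bound on the activity and the lower bound on the concentrations. They do not cover power-law tails, and the threshold $N_0$ is not optimized. As the example of Section 2 shows, some threshold is necessary.

\end{document}
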